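# A short proof of the Dal'bo–Peigné–Sambusetti theorem on the horoboundary of a geometrically finite manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal'bo, Peigné and Sambusetti described the rays and the horofunction compactification of a geometrically finite manifold of pinched negative curvature. We deduce their whole theorem from one short lemma. It combines two observations: a discrete group is equicontinuous on a closed Dirichlet domain, and it is expansive at a bounded parabolic point.

## 1. Introduction

Let $M$ be a complete simply connected manifold of dimension $m\ge2$ with sectional curvature in $[-\kappa^2,-1]$. Let $G$ be a discrete torsion-free group of isometries, with limit set $\Lambda\subset\partial M$, and let $\pi:M\to X=G\backslash M$ be the projection.

We assume that $X$ is *geometrically finite*. This means that each $\xi\in\Lambda$ is of one of two types:

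- *conical*: infinitely many points of an orbit lie within bounded distance of a geodesic ray ending at $\xi$;
- *bounded parabolic*: the stabilizer $G_\xi$ is a parabolic group acting cocompactly on $\Lambda\setminus\{\xi\}$.

This is the Beardon–Maskit definition [BM]. By Bowditch [Bo], it is equivalent to the definition in [DPS], that a uniform neighbourhood of the convex core has finite volume.

The *horofunction compactification* $\overline X$ is the closure of the image of the embedding $x\mapsto[d(\cdot,x)]$ of $X$ in $C(X)/\mathbb R$. It is compact and metrizable. Put $\partial X=\overline X\setminus X$.

A unit speed geodesic $\alpha:[0,\infty)\to X$ has *excess*
$$\Delta(\alpha)=\sup_{s,t}\big(|s-t|-d(\alpha(s),\alpha(t))\big).$$
It is a *ray* if $\Delta(\alpha)=0$, and a *quasi-ray* if $\Delta(\alpha)<\infty$. The *Busemann function* of a quasi-ray is $B_\alpha=\lim_{t\to\infty}\alpha(t)\in\partial X$. We write $\tilde\alpha$ for a lift and $\tilde\alpha^+\in\partial M$ for its endpoint. The space of rays is $\mathcal R(X)$. Convergence of functions and of geodesics is uniform on compact sets.

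We call $\alpha$ a *coray* to $\beta$, written $\alpha\prec\beta$, if $\alpha$ is a limit of minimizing segments from points $x_n\to\alpha(0)$ to points $\beta(t_n)$ with $t_n\to\infty$. Finally, $d_\infty(\alpha,\beta)<\infty$ means that $\sup_t d(\alpha(t),\beta(t))<\infty$.

**Theorem** ([DPS, Theorem 6]). *Let $X$ be geometrically finite.*

**(i)** *Every quasi-ray is eventually a ray.*

**(ii)** *For rays $\alpha,\beta$ the following are equivalent:*
$$\text{(a) }\ \tilde\alpha^+\in G\tilde\beta^+;\qquad \text{(b) }\ B_\alpha=B_\beta;\qquad \text{(c) }\ \alpha\prec\beta;\qquad \text{(d) }\ d_\infty(\alpha,\beta)<\infty .$$

**(iii)** *The map $B:\mathcal R(X)\to\partial X$ is continuous, and is surjective already on the rays from any one point. It induces a homeomorphism from $\mathcal R(X)$ modulo the relation in* (ii) *onto $\partial X$. Moreover, $\overline X$ is the quotient of the closure in $M\cup\partial M$ of any Dirichlet domain by the orbit relation of $G$.*

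**(iv)** *If $m=2$, then $\overline X$ is a compact surface with boundary. If $m\ge3$, then $\overline X$ is a compact topological manifold with boundary apart from finitely many conical singularities, exactly one for each conjugacy class of maximal parabolic subgroups of $G$.*

Manifold boundaries may be empty. A *conical singularity* is a non-manifold point that is the vertex of a neighbourhood homeomorphic to the cone on a compact manifold with boundary.

### Previous work and what is new

This is the main structure theorem of [DPS], where examples show how (ii) and (iii) fail without geometric finiteness. The only earlier proof I know is the original one. It gives separate arguments for quasi-rays, equivalence, surjectivity, continuity and topology (Propositions 33–36 and Corollary 37). These rest on a preliminary theory of maximal horoballs, Dirichlet points, weak $G$-equivalence and semicontinuity. They also use the disjoint horoballs of the Margulis lemma, Bourdon's conformal metrics, and Bowditch's description of cusp ends.

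The proof here needs none of these tools. All four parts follow from Lemma 2 below, and ordinary and parabolic points are treated together almost throughout. It also gives two small extensions:

- $B$ is continuous on every set of quasi-rays with uniformly bounded excess.
- With the above definition of geometric finiteness, (i)–(iii) need no lower curvature bound.

Several ingredients have antecedents. The shrinking of translates of a fundamental polyhedron is classical for Kleinian groups, and enlarged Dirichlet domains appear in [CGYZ, §10]. For the relation between expansivity and geometric finiteness see Gerasimov [Ge]; orbit-uniform metrics such as $\rho^*$ below are studied by Yang [Ya]. The corner argument in (ii) goes back to Busemann [Bu]. The formula for $f_z$, the coset representatives in Proposition 4, and the disc bundle model of a cusp appear in [DPS]. No result of [DPS] is used.

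### Background

Fix any $o\in M$ and any metric $\rho$ inducing the topology of the closed ball $\overline M=M\cup\partial M$. For $x,y,z\in M$ write
$$|x|=d(o,x),\qquad 2(x|y)=|x|+|y|-d(x,y),\qquad b_z(x)=d(x,z)-|z|.$$
We use these standard facts on negative curvature; see [EO], [BH], [Bo].

**(S1)** The function $b_z(x)$ extends continuously to $(z,x)\in\overline M\times M$. Each $b_z$ is 1-Lipschitz, and $b_{gz}\circ g-b_z$ is constant for $g\in G$. For $\xi\in\partial M$, the function $b_\xi$ decreases at unit speed along geodesics towards $\xi$. If segments or rays of $M$ converge to a ray, their endpoints converge to its endpoint.

**(S2)** For each $\varepsilon>0$, the product $(x|y)$ is bounded on the pairs with $\rho(x,y)\ge\varepsilon$.

**(S3)** A parabolic isometry has a unique fixed point $\xi$ in $\overline M$, preserves $b_\xi$, and has arbitrarily small displacements. The maximal parabolic subgroups of $G$ are the stabilizers of its parabolic fixed points. The stabilizer of a non-conical point $\xi\in\partial M$ is trivial or parabolic, and acts properly discontinuously on $\overline M\setminus\{\xi\}$.

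**(S4)** If $H$ is a horosphere centred at $\xi$, the geodesics issuing from $\xi$ identify $\overline M\setminus\{\xi\}$ with $H\times(-\infty,\infty]$.

We cite one deeper result. As in [DPS], it serves only to identify the link of a cusp, at the very end of the proof of (iv).

**Theorem BK** (Belegradek–Kapovitch [BK, Theorem 1.1]). *Let $P$ be a discrete torsion-free parabolic group of isometries of $M$, and let $H$ be a horosphere centred at its fixed point. Then $P\backslash H$ is diffeomorphic to the total space of a flat Euclidean vector bundle over a closed infranilmanifold.*

## 2. The key lemma

For $C\ge0$, let $D_C$ be the closure in $\overline M$ of
$$\{z\in M:\ |z|\le d(z,Go)+C\}.$$
These compact sets increase with $C$, and $D_0$ is the closed Dirichlet domain centred at $o$. The triangle inequality gives $gD_C\subset D_{C+|go|}$, and shows that the $R$-neighbourhood of $D_C\cap M$ lies in $D_{C+2R}$. It also gives, for $x,z\in M$,
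$$d(x,z)\le d(\pi x,\pi z)+C\quad\Longrightarrow\quad z\in D_{C+2|x|}.\tag{1}$$

If $\xi\in D_C\cap\partial M$, then $b_\xi\ge-C$ on $Go$, so $\xi$ is not conical. Hence every $\xi\in D_C\cap\Lambda$ is bounded parabolic. By cocompactness there is then $\delta>0$, depending on $\xi$, such that
$$\text{for each }\zeta\in\Lambda\setminus\{\xi\}\text{ there is }p\in G_\xi\text{ with }\rho(p\zeta,\xi)\ge\delta.\tag{2}$$

Define a $G$-invariant metric on the set $\overline M$ by
$$\rho^*(z,w)=\sup_{g\in G}\rho(gz,gw).$$

**Lemma 1** (equicontinuity). *The $\rho$-diameter of $gD_C$ tends to $0$ as $g$ leaves the finite subsets of $G$. Consequently, if $z_n\to z$ in $D_C$, then $\rho^*(z_n,z)\to0$.*

*Proof.* For $z\in D_C\cap M$ we have $|gz|\ge|z|-C$, so
$$2(gz|go)=|gz|+|go|-|z|\ge|go|-C.$$
The first assertion follows from (S2) and density. For the second, given $\varepsilon>0$, all but finitely many $g$ satisfy $\operatorname{diam}gD_C<\varepsilon$, and the remaining ones are continuous at $z$. ∎

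**Lemma 2** (key lemma). *Suppose that $g_n\in G$, that $z_n$ and $g_nz_n$ lie in $D_C$, and that $z_n\to\xi$ and $g_nz_n\to\eta$ in $\overline M$. Then $g_n\xi=\eta$ for all large $n$.*

*Proof.* By invariance of $\rho^*$ and Lemma 1,
$$\rho^*(g_n\xi,\eta)\le\rho^*(\xi,z_n)+\rho^*(g_nz_n,\eta)\longrightarrow0.$$
This settles the case where $g_n$ takes finitely many values.

Otherwise, consider a subsequence of distinct $g_n$. We have $g_no,\,g_nz_n\in g_nD_C$ and $g_n^{-1}o,\,z_n\in g_n^{-1}D_C$. By Lemma 1, $g_no\to\eta$ and $g_n^{-1}o\to\xi$ along this subsequence, so $\xi,\eta\in\Lambda$. By (2), $\eta$ is $\rho^*$-isolated in $\Lambda$. Since the whole sequence $g_n\xi\in\Lambda$ tends to $\eta$ for $\rho^*$, it is eventually equal to $\eta$. ∎

Let $Z=\bigcup_C D_C$. Then $Z=GD_0$. Indeed, approximate a point of $D_C$ by points of $D_C\cap M$, translate these into $D_0$, and apply Lemma 2 to a convergent subsequence.

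For $z\in Z$ define
$$f_z(\pi x)=\inf_{g\in G}b_z(gx),\qquad \Phi(z)=[f_z]\in C(X)/\mathbb R.$$
The function $f_z$ is finite and 1-Lipschitz, because $b_z$ is 1-Lipschitz and bounded below on $Go$. By (S1), $\Phi$ is $G$-invariant. On $M$ it is the projection $\pi:M\to X\subset\overline X$. For $z\in Z\cap\partial M$, the function $f_z$ is unbounded below, so $\Phi(z)\notin X$.

**Lemma 3.** *$\Phi$ maps each $D_C$ continuously onto $\overline X$.*

*Proof.* Let $z_n\in D_C\cap M$ converge to $\xi\in D_C$. We claim that $\pi z_n\to\Phi(\xi)$. By compactness we may assume that $\pi z_n\to[h]\in\overline X$, and must show that $[h]=[f_\xi]$.

Fix $x,y\in M$, and let $w_n$ be a point of $Gz_n$ nearest to $x$. By (1), $w_n\in D_{2|x|}$. Pass to a subsequence with $w_n\to\eta$. Lemma 2 gives $\eta\in G\xi$. For every $g\in G$,
$$h(\pi x)-h(\pi y)=\lim_n\big(d(x,w_n)-d(Gy,w_n)\big)\ge b_\eta(x)-b_\eta(gy).$$
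Taking the supremum over $g$, we get
$$h(\pi x)-h(\pi y)\ge f_\eta(\pi x)-f_\eta(\pi y)=f_\xi(\pi x)-f_\xi(\pi y).$$
Exchanging $x$ and $y$ gives equality, which proves the claim.

Since $D_C\cap M$ is dense in $D_C$, the claim and a diagonal argument show that $\Phi$ maps $D_C$ continuously into $\overline X$. The image is compact and contains $X$, so it is $\overline X$. ∎

## 3. Rays: proof of (i)–(iii)

By (1), a lift of a quasi-ray $\alpha$ lies in $D_C$ for $C=\Delta(\alpha)+2|\tilde\alpha(0)|$. So Lemma 3 shows that $B_\alpha$ exists and that
$$B_\alpha=\Phi(\tilde\alpha^+).\tag{3}$$

**Proof of (i).** Take $o=\tilde\alpha(0)$, $C=\Delta(\alpha)$ and $\xi=\tilde\alpha^+$. If no tail of $\alpha$ is a ray, there are $s_n>t_n\to\infty$ and points $w_n=g_n\tilde\alpha(s_n)$, with $g_n\in G$, such that
$$d(\tilde\alpha(t_n),w_n)<s_n-t_n.\tag{4}$$
Then $s_n-C\le d(w_n,Go)\le|w_n|<s_n$. Hence $w_n\in D_C$ and $2(\tilde\alpha(t_n)|w_n)\ge2t_n-C$, so $w_n\to\xi$ by (S2). By Lemma 2, for large $n$ the element $g_n$ fixes $\xi$, and so preserves $b_\xi$ by (S3). Thus
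$$b_\xi(\tilde\alpha(t_n))-b_\xi(w_n)=s_n-t_n.$$
Since $b_\xi$ is 1-Lipschitz, this contradicts (4). ∎

**Proof of (ii).** Condition (a) implies (b) by (3). It implies (d) because rays of $M$ with the same endpoint stay at bounded distance.

*(b)⇒(c).* Let $h$ represent $B_\alpha=B_\beta$, and fix $\varepsilon>0$. Minimizing segments from $\alpha(\varepsilon)$ to $\beta(n)$ subconverge to a ray $\gamma$. By the definitions of $B_\alpha$ and $B_\beta$, the 1-Lipschitz function $h$ decreases at unit speed along both $\alpha$ and $\gamma$. So $\alpha|_{[0,\varepsilon]}$ followed by $\gamma$ is minimizing, and therefore has no corner. This means that $\gamma=\alpha(\varepsilon+\cdot)$. Letting $\varepsilon\to0$ and taking a diagonal sequence of segments gives $\alpha\prec\beta$.

*(c) or (d)⇒(a).* By Lemma 2, it suffices to find $t_n\to\infty$ and $g_n\in G$ such that the points $g_n\tilde\beta(t_n)$ stay in some $D_C$ and tend to $\tilde\alpha^+$.

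Under (c), lift the given minimizing segments so that they converge to $\tilde\alpha$. Their endpoints have the required properties by (1) and (S1).

Under (d), take lifts of points $\beta(t_n)$, with $t_n\to\infty$, lying within a fixed distance of $\tilde\alpha$. They stay in some $D_C$. They leave every bounded set because $\beta$ is a ray, so they tend to $\tilde\alpha^+$. ∎

The last step uses only $\liminf_t d(\beta(t),\alpha([0,\infty)))<\infty$. So (ii) also holds for the variant of $d_\infty$ in [DPS, §4], which is defined by distances to the images of the rays.

**Proof of (iii).** Let $\alpha_n\to\alpha$ be rays, or more generally quasi-rays of uniformly bounded excess. Choose lifts with $\tilde\alpha_n\to\tilde\alpha$. They all lie in one $D_C$, and $\tilde\alpha_n^+\to\tilde\alpha^+$. So $B_{\alpha_n}\to B_\alpha$ by (3) and Lemma 3.

For $z\in D_0\cap M$, the segment $[o,z]$ projects to a minimizing segment. Passing to the limit, $[o,\xi)$ projects to a ray for every $\xi\in D_0\cap\partial M$. By Lemma 3, $\Phi(D_0\cap\partial M)=\partial X$. Hence $B$ maps the compact set of rays from $\pi o$ onto the Hausdorff space $\partial X$. This restriction is a quotient map, and therefore so is $B$.

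Finally, (3), (ii) and $Z=GD_0$ give
$$\Phi(z)=\Phi(w)\iff w\in Gz\qquad(z,w\in Z).\tag{5}$$
So the continuous surjection $\Phi:D_0\to\overline X$ identifies $\overline X$ with the quotient of the compact space $D_0$ by the orbit relation. ∎

## 4. Topology: proof of (iv)

Fix $\xi\in D_0\cap\partial M$ and put $P=G_\xi$. Let $W$ be the one-point compactification of $P\backslash(\overline M\setminus\{\xi\})$, with added point $\infty$. If $P$ is trivial, $W$ is just the closed ball $\overline M$.

**Proposition 4.** *A neighbourhood of $\infty$ in $W$ is homeomorphic to a neighbourhood of $\Phi(\xi)$ in $\overline X$, with $\infty$ corresponding to $\Phi(\xi)$.*

*Proof.* Let $q:\overline M\to W$ be the orbit map, with $q(\xi)=\infty$. Let $O_\varepsilon$ be the open $\rho$-ball of radius $\varepsilon$ about $\xi$. The sets
$$V_\varepsilon=W\setminus q(\overline M\setminus O_\varepsilon)=\{q(z):Pz\subset O_\varepsilon\}$$
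form a basis of open neighbourhoods of $\infty$. So by Lemma 1, the restriction of $q$ to any $D_C$ is continuous, including at $\xi$. We compare the two continuous maps $q$ and $\Phi$ on $D_C$.

*Step 1: for some $C$, the set $q(D_C)$ is a neighbourhood of $\infty$.*

There is $\varepsilon>0$ such that every coset $Pg$ contains an element $k$ with $\rho(ko,\xi)\ge2\varepsilon$. This is clear if $\xi\notin\Lambda$. If $\xi\in\Lambda$, choose $k=1$ in $P$, and use (2) to choose in every other coset an element $k$ with $\rho(k\xi,\xi)\ge\delta$. Since $o,\xi\in D_0$, Lemma 1 gives $\rho(ko,\xi)\ge\delta/2$ for all but finitely many of these $k$. So a small $\varepsilon$ works.

By (S2), choose $C$ with $2(x|y)\le C$ whenever $\rho(x,y)\ge\varepsilon$. Let $z\in M$ satisfy $Pz\subset O_\varepsilon$ and be nearest to $o$ in its $P$-orbit. For $g\in G$ and $k=pg$ as above,
$$d(z,go)=d(pz,ko)\ge|pz|-C\ge|z|-C.$$
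Thus $z\in D_C$. So the compact set $q(D_C)$ contains $\infty$ and $V_\varepsilon\cap q(M)$. By density it contains $V_\varepsilon$.

*Step 2: near $\xi$, the maps $q$ and $\Phi$ have the same fibres.*

By Lemma 2, $\xi$ has a relatively open neighbourhood $U$ in $D_C$ such that
$$gU\cap U\ne\emptyset\quad\Longrightarrow\quad g\in P.\tag{6}$$
The compact set $q(D_C\setminus U)$ misses $\infty$. Choose a compact neighbourhood $V\subset q(D_C)$ of $\infty$ disjoint from it, and put $A=D_C\cap q^{-1}(V)$. Then $A$ is compact, $A\subset U$ and $q(A)=V$. By (5) and (6), $q|_A$ and $\Phi|_A$ have the same fibres. They therefore induce a homeomorphism $V\cong\Phi(A)$ taking $\infty$ to $\Phi(\xi)$.

*Step 3: $\Phi(A)$ is a neighbourhood of $\Phi(\xi)$.*

Otherwise there are $z_n\in D_0$ with $\Phi(z_n)\notin\Phi(A)$ and $\Phi(z_n)\to\Phi(\xi)$. We may assume that $z_n$ converges. By Lemma 3 and (5), $gz_n\to\xi$ for some $g\in G$. These points lie in $D_{|go|}$, so $q(gz_n)\to\infty$. Eventually $q(gz_n)\in V=q(A)$, and hence $\Phi(z_n)\in\Phi(A)$, a contradiction. ∎

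**Counting the cusps.** Every parabolic fixed point $\zeta$ lies in $Z$. To see this, let $p\in G$ be a parabolic fixing $\zeta$, and choose $y_n\in M$ with $d(y_n,py_n)\to0$. Choose $g_n$ with $g_ny_n\in D_0$, and pass to a subsequence converging to some $\eta\in D_0$. The points $g_npy_n$ eventually lie in $D_1$ and also tend to $\eta$. By Lemma 2, $g_npg_n^{-1}$ fixes $\eta$ for large $n$, so $g_n\zeta=\eta$.

Let $S\subset\partial X$ be the image under $\Phi$ of the parabolic fixed points. By (5) and (S3), $S$ is in bijection with the conjugacy classes of maximal parabolic subgroups. By (6), the stabilizer of a point of $A\setminus\{\xi\}$ lies in $P$, and so is trivial. Thus the neighbourhood $\Phi(A)$ contains at most one point of $S$. Since $\partial X$ is compact, $S$ is finite.

At points of $\partial X\setminus S$, the model $W$ of Proposition 4 is a closed ball. So $\overline X\setminus S$ is a manifold with boundary.

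**The shape of a cusp.** Now let $P\neq1$, let $H$ be a horosphere centred at $\xi$, and put $Y=P\backslash H$. By (S4), $H$ is simply connected and
$$W\setminus\{\infty\}\cong Y\times[0,\infty).$$
By Theorem BK, $Y$ is a Euclidean vector bundle over a closed manifold. The function $r(v,t)=\|v\|+t$ on $Y\times[0,\infty)$ is proper. Its level set $L=\{r=1\}$ is homeomorphic to the closed unit disc bundle, so $L$ is a compact connected $(m-1)$-manifold with $\pi_1L\cong P$. Scaling $(v,t)$ identifies $\{r\ge1\}$ with $L\times[1,\infty)$. Hence $\{r\ge1\}\cup\{\infty\}$ is the cone on $L$. By Proposition 4, $\Phi(\xi)$ has a basis of neighbourhoods that are concentric cones on $L$.

If $m=2$, then $L$ is a circle, since $\pi_1L\ne1$. The cone is a disc, so $\overline X$ is a compact surface with boundary.

If $m\ge3$, the vertex is not a manifold point. Otherwise some ball or half-ball centred at the vertex would lie between two concentric cones. After the vertex is removed, the inclusion of the smaller cone in the larger induces an isomorphism of their fundamental groups, both isomorphic to $P$. But this inclusion factors through a punctured ball or half-ball, which is simply connected. This contradicts $P\ne1$.

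So for $m\ge3$ the singular points of $\overline X$ are exactly the points of $S$, and each is conical. This completes the proof of the theorem. ∎
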